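\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}
\def\m{{\mathbf m}}
\def\bk{{\mathbf k}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{\Large\bfseries On Filamentations and the Concordance of Flat Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A flat virtual knot is a closed curve on an oriented surface, taken up to homotopy and the addition or removal of empty handles. It is slice if the curve becomes null-homotopic in some oriented 3-manifold bounded by the surface. The associated equivalence relation is called concordance, or cobordism.

Building on work of Carter~\cite{Carter}, Hrencecin and Kauffman~\cite{HK} proved that the existence of a filamentation on a chord diagram is an invariant of flat knots. This invariant records whether Turaev's polynomial $u$ vanishes~\cite{KR}. Stronger obstructions to sliceness come from Turaev's based matrices and coverings~\cite{T1} and from Manturov's parity~\cite{Man1}. To our knowledge no complete criterion has been given, and Chen's tables~\cite{Chen} leave nine flat knots with at most seven crossings undecided. In this paper we classify flat knots and links up to concordance.

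Section~\ref{S:Def} contains the definitions, including that of a clean filamentation, in which the filaments do not meet at all. Section~\ref{S:Comp} supplies the 3-manifold topology.

The main result is Theorem~\ref{T:main}, in Section~\ref{S:Core}. Each concordance class contains a unique flat link of least crossing number, which we call its core. Every diagram in the class contains the core as a subdiagram, and can be reduced to it by Reidemeister moves and the erasure of one clean filamentation. In particular, a flat knot is slice if and only if it has a diagram admitting a filamentation with disjoint filaments. It follows that every slice flat knot is ribbon, which answers \cite[Problem~5.3]{Chen}. In Section~\ref{S:Alg} we show that the core is computable, that concordance is decidable, and that sliceness is in NP.

Section~\ref{S:Long} treats long flat knots. Turaev~\cite{T1} asked whether their product is commutative up to concordance. Theorem~\ref{T:free} shows that their concordance group is a free group of infinite rank. Section~\ref{S:Open} lists what we have not been able to settle.

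\section{Definitions}\label{S:Def}

\subsection{Diagrams and Concordance}

A \emph{diagram} is an oriented chord diagram in the sense of~\cite{HK}. It consists of finitely many numbered, oriented circles and finitely many chords. Each chord $x$ has a positive endpoint $X^+$ and a negative endpoint $X^-$. Diagrams are \emph{equivalent} if they are related by flat Reidemeister moves. An equivalence class is a \emph{flat link}, or a \emph{flat knot} if there is one circle. A \emph{subdiagram} is obtained by erasing chords.

A \emph{system} $(\Sigma,L)$ is a closed oriented surface $\Sigma$, possibly disconnected, with a finite numbered family $L$ of oriented closed curves. A generic system has a diagram: the chords are the crossings, and the sign of an endpoint is the sign with which the other branch crosses. Homotopic curves give equivalent diagrams, so every system represents a flat link. Any diagram can be thickened to a ribbon surface and capped off with disks. The result is its \emph{Carter system}.

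\begin{defn}[\cite{CKS,T1}]
Systems $(\Sigma_0,L_0)$ and $(\Sigma_1,L_1)$ are \emph{concordant} if there is a compact oriented 3-manifold $M$ with $\partial M=\Sigma_0\sqcup-\Sigma_1$ in which each curve of $L_0$ is freely homotopic to the corresponding curve of $L_1$.
\end{defn}

Systems representing the same flat link are concordant~\cite{CKS,T1}, so we may speak of concordant diagrams and flat links. A diagram is \emph{slice} if it is concordant to one without chords. Equivalently, its curves are null-homotopic in some oriented 3-manifold bounded by $\Sigma$.

A \emph{fission} cuts a circle of a diagram at two points and closes up the two arcs separately. This is an oriented saddle move. A concordance is \emph{ribbon} if it is given by Reidemeister moves, fissions and deaths of chordless circles, with no births. A flat knot is ribbon if it has a ribbon concordance to the trivial knot.

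\subsection{Clean Filamentations}

We recall the terminology of~\cite{HK}. A \emph{pairing} partitions a set of chords into pairs, where a chord may be paired with itself. The \emph{filaments} of a pair $(x,y)$ are arcs inside the circle from $X^-$ to $Y^+$ and from $Y^-$ to $X^+$. There is only one if $x=y$. A pairing of all the chords is a \emph{filamentation} if the filaments of each pair have total intersection number zero with the remaining filaments.

\begin{defn}
Let $J$ be a union of disjoint arcs on the circles of a diagram, containing both endpoints or neither endpoint of each chord. A \emph{clean filamentation} on $J$ is a pairing of the chords in $J$ such that each filament has both ends on a single arc of $J$, and no two filaments have interleaved ends. Erasing these chords is a \emph{cancellation}.
\end{defn}

\begin{lemma}\label{L:cancel}
A cancellation is a ribbon concordance.
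\end{lemma}

\begin{proof}
Let $D'$ be obtained from $D$ by a cancellation. The ends of an innermost filament are adjacent, so a fission splits off a circle carrying just these two endpoints. Repeating this, we arrive at the disjoint union of $D'$ with one small diagram for each pair. The small diagram is a figure eight for a pair $(x,x)$, and two overlapping round circles otherwise. Reidemeister moves and deaths remove it.

To see the 3-manifold, realize $D'$ on a surface $\Sigma'$ and the small diagrams on the boundaries of balls. Undo each fission by attaching a 1-handle to the union of $\Sigma'\times I$ and the balls, and running a band over it. The resulting curves realize $D$. They are homotopic to those of $D'$, because the small curves contract in the balls.
\end{proof}

\section{Compressions}\label{S:Comp}

Kuperberg~\cite{Kup} proved that a virtual link has a unique irreducible representative. We prove an analogue for flat concordance, allowing compressions along curves that meet the link. We use Dehn's lemma and the loop theorem~\cite{Hempel}. We also use the Dehn--Nielsen--Baer theorem~\cite{FM,Hempel}: an isomorphism between fundamental groups of compact orientable surfaces of nonpositive Euler characteristic that matches the peripheral elements is induced by a homeomorphism. A closed curve is \emph{essential} if it is not null-homotopic.

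Let $\m$ be a finite family of disjoint simple closed curves in the interior of a surface $F$. Write $X_\m$ for $F$ with a disk attached along each curve. Write $F_\m$ for the surface obtained by cutting along $\m$ and capping off with disks, which we call \emph{scars}. Thus $X_\m$ is $F_\m$ with its scars identified in pairs. The fundamental group of each component of $X_\m$ is a free product of a free group and groups of components of $F_\m$. Attaching 2-handles to $F\times I$ along $\m$ gives a cobordism $C_\m\simeq X_\m$ from $F$ to $F_\m$.

\begin{defn}
The family $\m$ \emph{clears} a system $(\Sigma,L)$ if $L$ is homotopic in $X_\m$ to a family $L'$ in $\Sigma\setminus\m$. We then call $(\Sigma_\m,L')$ a \emph{compression} of $(\Sigma,L)$. A system is \emph{reduced} if no nonempty family of essential curves clears it.
\end{defn}

The manifold $C_\m$ is a concordance from a system to its compression. A compression of a compression is again one, since the second family can be moved off the scars. Let $c(\Sigma)$ be the sum of $2g-1$ over the components of genus $g>0$. Surgery on an essential curve lowers $c$, so \emph{every system has a reduced compression}.

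In a reduced system $L$ \emph{fills}, meaning that it cannot be homotoped in $\Sigma$ off any essential simple closed curve.

\subsection{Waves}

In the next two lemmas $F$ is a compact surface in the boundary of a compact oriented 3-manifold $M$, and $\gamma$ is a closed curve in $F$ or a path with ends on $\partial F$. Homotopies of paths fix the ends.

\begin{lemma}\label{L:wave}
Let $\m\subset F$ bound disjoint disks $\Delta$ in $M$. Suppose $\gamma$ is transverse to $\m$ and can be homotoped in $M$ off $\Delta$. Then $\gamma\cap\m$ is contained in disjoint subarcs of $\gamma$, called \emph{waves}, with the following property. Each wave leaves and returns to one curve of $\m$ on the same side, and closing it up along that curve gives a loop null-homotopic in $M$.

If these loops are null-homotopic in $X_\m$ (respectively in $F$), then $\gamma$ can be homotoped off $\m$ in $X_\m$ (respectively in $F$).
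\end{lemma}

\begin{proof}
Make the homotopy transverse to $\Delta$. Every arc in the preimage of $\Delta$ has both ends on $\gamma$, so it cuts a disk off the domain. These disks are nested or disjoint, and the maximal ones meet $\gamma$ in the required waves. For the last statement, replace each wave by its closing arc and push that arc off $\m$.
\end{proof}

\begin{lemma}\label{L:inj}
Suppose $F$ is not $\pi_1$-injective in $M$. Then there is a nonempty family $\m\subset F$ of essential curves, bounding disjoint disks $\Delta$, with the following property. If $\gamma$ is homotopic in $M$ into $\partial M\setminus\operatorname{int}F$, then $\gamma$ can be homotoped off $\m$ in $F\cup\Delta=X_\m$.
\end{lemma}

\begin{proof}
Apply the loop theorem repeatedly, cutting $M$ along each disk and keeping later curves off the scars. The curves are essential and pairwise non-parallel, so the process stops. At that point $F_\m$ is $\pi_1$-injective in $M$ cut along $\Delta$.

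Both $F\cup\Delta$ and $M$ are graphs of spaces with edge spaces the disks of $\Delta$. The inclusion is bijective on edges and injective on vertex groups, so it takes reduced words to reduced words. Hence $F\cup\Delta$ is $\pi_1$-injective in $M$, and Lemma~\ref{L:wave} applies.
\end{proof}

\subsection{Reduced Systems Are Rigid}

Suppose $M$ is connected and $\partial M$ is a union of compact connected $\pi_1$-injective surfaces that meet only along their boundaries, none of them a disk or sphere. Give each surface a hyperbolic or flat metric with geodesic boundary. A \emph{sheet} is a component of the preimage of one of these surfaces in the universal cover $\widetilde M$. Sheets are simply connected and carry the boundary orientation.

A nontrivial deck transformation preserving a sheet $P$ has an axis in $P$. We say that $g$ and $h$ \emph{cross in $P$} if their axes cross transversally. The next lemma is Carter's count of double arcs~\cite{Carter}, carried out in $\widetilde M$.

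\begin{lemma}\label{L:cross}
Suppose $g$ preserves sheets $P$ and $Q\ne P$, and $h$ preserves $P$ and $Q'\neq P$. If $g$ and $h$ cross in $P$, then $Q=Q'$, and they cross in $Q$ with the opposite sign.
\end{lemma}

\begin{proof}
A common power of $g$ and $h$ fixes the crossing point, so $\langle g\rangle\cap\langle h\rangle=1$. Since $\widetilde M$ is simply connected, there is a $g$-equivariant strip $a\colon\R\times I\to\widetilde M$ joining the axes of $g$ in $P$ and $Q$. An axis lying on the boundary of its sheet is first pushed slightly inside. Choose a strip $b$ for $h$ in the same way.

Let $A$ and $B$ be the images of compact fundamental domains of the strips. If $g^iA$ meets $h^jB$, then $g^{-i}h^j$ belongs to a fixed finite set, and this element determines $(i,j)$. So the set of pairs $(x,y)$ with $a(x)=b(y)$ is compact. After a small perturbation it is a compact oriented 1-manifold. Its boundary points are the crossings of the edges of the two strips, and their signs add up to zero. The sheet $P$ contributes $\pm1$. The remaining edges must therefore lie in a common sheet and contribute $\mp1$.
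\end{proof}

Two systems are \emph{isomorphic} if an orientation-preserving homeomorphism carries the curves of one to curves homotopic to the corresponding curves of the other.

\begin{thm}\label{T:rigid}
Concordant reduced systems have their null-homotopic curves in the same positions. They become isomorphic when these curves and all spheres are discarded. In particular, they represent the same flat link.
\end{thm}

\begin{proof}
Let $M$ be a concordance between reduced systems $(\Sigma_0,L_0)$ and $(\Sigma_1,L_1)$. By Lemma~\ref{L:inj} both surfaces are $\pi_1$-injective, which gives the first statement. Discard the null-homotopic curves, fill the spheres with balls, and treat each component of $M$ separately. Take $L_0$ and $L_1$ to be geodesic.

The homotopies from $L_0$ to $L_1$ lift to strips in $\widetilde M$. A strip $a$ runs from a geodesic line in a sheet $P(a)$ over $\Sigma_0$ to a line in a sheet $Q(a)$ over $\Sigma_1$. It is translated by a deck transformation $g_a$.

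Fix a sheet $P$ over $\Sigma_0$. Since $L_0$ fills, its geodesics cut $\Sigma_0$ into disks. So the lines in $P$ have nonempty connected union, and any two strips starting on $P$ are joined by a chain of strips in which consecutive lines cross in $P$. By Lemma~\ref{L:cross}, all these strips end on the same sheet. The same holds with $\Sigma_0$ and $\Sigma_1$ exchanged.

Thus $P(a)\mapsto Q(a)$ is an equivariant bijection between the sheets over $\Sigma_0$ and those over $\Sigma_1$, and corresponding sheets have the same stabilizer. This matches the components of the two surfaces and identifies their fundamental groups. The elements $g_a$ show that the identification matches the conjugacy classes of the curves. By the Dehn--Nielsen--Baer theorem it is induced by a homeomorphism. This homeomorphism preserves the signs of crossings, by Lemma~\ref{L:cross} and the convention $\partial M=\Sigma_0\sqcup-\Sigma_1$. Hence it preserves orientation.

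Finally, null-homotopic curves can be shrunk to chordless circles, so the two flat links agree.
\end{proof}

\section{Filamentations and the Core}\label{S:Core}

\begin{defn}
The \emph{core} of a concordance class is the flat link represented by its reduced systems.
\end{defn}

The core exists and is unique by the previous section, so it is a complete invariant of concordance. We now describe it in terms of diagrams. Part (a) below erases chords by lifting to a covering, a device used by Turaev~\cite{T1} and Manturov~\cite{Man2}.

\begin{thm}\label{T:main}
Let $K$ be the core of a concordance class of flat links, and let $D$ be any diagram in that class.
\begin{enumerate}
\item[(a)] Some subdiagram of $D$ is a diagram of $K$.
\item[(b)] $D$ is equivalent to a diagram from which a single cancellation produces a diagram of $K$.
\item[(c)] If $D$ has the fewest chords in its concordance class, then $D$ is a diagram of $K$. For knots, the same is true if the Carter surface of $D$ has the least genus in the class.
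\end{enumerate}
\end{thm}

\begin{proof}
Let $(\Sigma,L)$ be the Carter system of $D$, and let $(\Sigma_\m,L')$ be a reduced compression, with $L'$ generic and off the scars. It represents $K$.

(a) Let $S$ be a component of $\Sigma_\m$, and let $S^\circ$ be $S$ without the interiors of its scars. The universal cover of a component of $X_\m$ is a tree of planes and spheres glued along disks. Hence the covering $\widehat X$ with group $\pi_1S$ consists of $S$ with a tree of planes and spheres attached at each scar. The preimage $\widehat\Sigma$ of $\Sigma$ in $\widehat X$ is $S^\circ$ with a planar surface attached along each boundary circle.

For each curve of $L'$ on $S$, lift the homotopy that joins it to a curve of $L$. We obtain a closed lift of that curve of $L$ to $\widehat\Sigma$. These lifts lie in a compact subsurface $Y$ made of $S^\circ$ and connected planar pieces. Embed $Y$ in $S$ by the identity on $S^\circ$, placing each planar piece in its scar. This embedding is homotopic to the restriction of a retraction $\widehat X\to S$ that sends each tree into its scar. So it carries the lifts to curves homotopic in $S$ to those of $L'$.

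Doing this for every $S$ gives a system that represents $K$. Each of its crossings is a lift of a crossing of $L$, with the same endpoints and signs. Its diagram is therefore a subdiagram of $D$.

(b) On each component, $\pi_1X_\m$ is the quotient of $\pi_1\Sigma$ by the normal closure of $\m$. So each curve of $L$ is homotopic in $\Sigma$ to the corresponding curve of $L'$ multiplied by conjugates of curves of $\m$ and their inverses. In other words, $L$ is homotopic to a band sum $L''$ of $L'$ with disjoint circles $m_1,\dots,m_r$ that are parallel to curves of $\m$ and miss $L'$. The bands are thin, immersed and in general position. Each band can be taken untwisted, by letting it approach its circle from the appropriate side.

Let $J$ consist of the following arcs of $L''$:
\begin{itemize}
\item for each $j$, the arc that runs out along the $j$th band, around $m_j$, and back;
\item for each passage of a band across $L'$, a short arc of $L'$ containing the two crossings.
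\end{itemize}
The chords in $J$ are exactly those that do not come from $L'$.

Wherever a strand of $L'$ or of some $m_j$ crosses a band, pair its crossings with the two edges of the band. Wherever two bands cross, or a band crosses itself, choose one of the two as the band. Treat each edge of the other as a strand, and pair in the same way.

The edges of a band run in opposite directions, so the signs are correct for the following filaments. Each pair has one filament joining adjacent endpoints on the strand, and one joining opposite points on the edges of the band. Filaments of the first kind interleave with nothing. Those of the second kind are nested along each band. The pairing is thus a clean filamentation, and cancelling it leaves the diagram of $L'$.

(c) If $D$ has the fewest chords, the subdiagram in (a) is all of $D$. For a knot, a compression along essential curves lowers the genus of the component carrying the knot. So a Carter system of least genus is reduced.
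\end{proof}

\begin{cor}\label{C:main}
Concordance is the equivalence relation generated by Reidemeister moves and cancellations. For a flat knot the following are equivalent:
\begin{enumerate}
\item[(i)] it is slice;
\item[(ii)] one of its diagrams has a filamentation with pairwise disjoint filaments;
\item[(iii)] it is ribbon.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{L:cancel} and Theorem~\ref{T:main}(b). If the knot is slice, then $L'$ is null-homotopic by Theorem~\ref{T:rigid}. We may take it to be a small embedded circle, and then the proof of (b) pairs all the chords. So (i) implies (ii). Lemma~\ref{L:cancel} shows that (ii) implies (iii), and (iii) implies (i) by definition.
\end{proof}

For an example, take the diagrams $D_n$ of~\cite{HK}, in which one chord crosses $n\ge2$ parallel, like-oriented chords. Turaev~\cite{T1} shows that $u$ is a concordance invariant, that its degree is less than the number of chords, and that $u(D_n)=\pm(t^n-nt)$. Hence $D_n$ has the fewest chords in its class and represents the core. Every diagram concordant to $D_n$ therefore has a subdiagram equivalent to $D_n$.

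\section{Deciding Concordance}\label{S:Alg}

To make the core computable we must bound the curves used in a compression. We use the shortest-curve argument behind Maskit's planarity theorem~\cite{Maskit}. Casson and Long~\cite{CL} bounded compressing curves for a related purpose.

Let $(\Sigma,L)$ be the Carter system of a diagram with $n$ chords and no chordless circles. An Euler characteristic count gives $c(\Sigma)\le n$. A regular neighborhood $R$ of $L$ is a union of $n$ octagons, one for each crossing, glued along alternate sides. Make them regular right-angled hyperbolic octagons. Their side length is $s=1.52\ldots$, and the distance between opposite sides is $\lambda=2.44\ldots$.

Now $R$ has geodesic boundary, and $L$ is geodesic of total length $\ell=2n\lambda$. Each passage of a closed geodesic through an octagon has length at least $s$. So a closed geodesic of length at most $\ell$ makes fewer than $4n$ passages, and one of length at most $2\ell$ makes fewer than $7n$.

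\begin{lemma}\label{L:short}
Let $\m$ be a family of disjoint simple closed curves on $\Sigma$, and let $t>0$. There is a family $\bk$ of at most $n$ disjoint simple geodesics in $R$, each of length at most $t$, essential in $\Sigma$ and null-homotopic in $X_\m$, with the following property. Every closed curve in $R$ of length at most $t$ that is null-homotopic in $X_\m$ is null-homotopic in $X_\bk$.
\end{lemma}

\begin{proof}
Let $X_0=\Sigma$. Inductively, let $k_j$ be a shortest closed curve in $R$ that is null-homotopic in $X_\m$ but not in $X_{j-1}$, if there is one. Obtain $X_j$ from $X_{j-1}$ by attaching a disk along $k_j$. Each $k_j$ is a geodesic. It is not a proper power, because $\pi_1X_\m$ is torsion-free.

Let $\widetilde R$ be the preimage of $R$ in the universal covers of the components of $X_\m$. As in the proof of Theorem~\ref{T:main}(a), it is planar. The lifts of the $k_j$ are closed curves. Suppose two points divide a lift of $k_j$ into arcs $\alpha$ and $\beta$, and let $\delta$ be a path in $\widetilde R$ with the same ends as $\alpha$. The loops $\alpha\delta^{-1}$ and $\delta\beta$ project to curves that are null-homotopic in $X_\m$ and have product $k_j$. So they cannot both be homotopic to loops shorter than $k_j$.

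It follows that no $\delta$ is shorter than both $\alpha$ and $\beta$. Thus every lift is embedded, and the shorter arc between two of its points is a shortest path in $\widetilde R$.

Suppose a lift of $k_j$ crosses a lift of $k_i$, with $i\le j$. By planarity they cross at two points. Take for $\delta$ the shorter arc of the second lift between these points. Then $\alpha\delta^{-1}$ and $\delta\beta$ are no longer than $k_j$. They have corners, so both can be shortened, which is a contradiction.

Hence the $k_j$ are simple and disjoint. Each is essential in the surface obtained by surgery on its predecessors, so there are at most $c(\Sigma)$ of them. Their lengths are nondecreasing, and we let $\bk$ consist of those of length at most $t$.
\end{proof}

\begin{lemma}\label{L:bound}
If $L$ fills and $(\Sigma,L)$ is not reduced, then it is cleared by a nonempty family of at most $n$ essential geodesics in $R$, each of length at most $2\ell$.
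\end{lemma}

\begin{proof}
Let $\m$ be a nonempty family of essential curves that clears $L$. Construct the $k_j$ as above, and take $t=2\ell$. By Dehn's lemma the $k_j$ bound disjoint disks in $C_\m$. The curves of $L$ can be homotoped off these disks, into $\Sigma_\m$, so Lemma~\ref{L:wave} applies. (A curve of $L$ that coincides with some $k_j$ is simply pushed off it.)

A wave with ends on $k_j$, closed up by the shorter arc of $k_j$, has length at most $\ell+|k_j|/2$. Suppose $|k_1|>2\ell$. Then the closed-up waves for the single curve $k_1$ are shorter than $k_1$, and so they are null-homotopic in $\Sigma$. We could therefore homotope $L$ off $k_1$ in $\Sigma$, although $L$ fills. Hence $\bk$ is nonempty. The closed-up waves for $\bk$ have length at most $2\ell$, so they are null-homotopic in $X_\bk$. Thus $\bk$ clears $L$.
\end{proof}

\begin{thm}\label{T:alg}
\begin{enumerate}
\item[(a)] A diagram with $n$ chords is slice if and only if $L$ is null-homotopic in $X_\bk$ for some family $\bk$ of at most $n$ disjoint simple closed curves in $R$, each passing through the octagons fewer than $4n$ times. In particular, sliceness is in NP.
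\item[(b)] There is an algorithm that computes the core of a diagram, and one that decides whether two diagrams are concordant.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Chordless circles may be ignored. If such a family exists, then $C_\bk$ shows that the diagram is slice. Conversely, if it is slice, then by Theorem~\ref{T:rigid} the curves of $L$ are null-homotopic in $X_\m$ for a reduced compression. Apply Lemma~\ref{L:short} with $t=\ell$. The family $\bk$ consists of at most $4n^2$ arcs in the octagons. Verifying it is a word problem in a free product of surface groups and a free group, which takes polynomial time.

(b) Discard null-homotopic curves, remembering their positions, and discard spheres. Compute the geodesic representatives of the remaining curves exactly, in a metric of constant curvature with algebraic holonomy. If a complementary region is not a disk, it contains an essential simple curve, and we compress along that curve.

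Otherwise $L$ fills, and a generic perturbation is the Carter system of its diagram. By Lemma~\ref{L:bound} only finitely many families $\bk$ need to be tried. Such a family clears $L$ exactly when each curve is conjugate into the group of a component of $\Sigma_\bk$. Cyclic reduction decides this and produces $L'$. Each compression lowers $c$, so we arrive at a reduced system, and hence at the core.

By Theorem~\ref{T:rigid} it remains to decide whether two reduced systems are isomorphic. For each pair of components we list finitely many candidates that include, up to conjugation, every isomorphism of fundamental groups matching the curves. Each candidate can then be tested, using the word and conjugacy problems and its degree. On tori the curves span the rational homology, so there is at most one candidate.

In higher genus, call the lifts of the geodesics of $L$ \emph{lines}. An isomorphism matching the curves induces a homeomorphism of the circles at infinity. It therefore takes lines to lines and preserves crossing and separation. Fix two crossing lines $a$ and $b$. Up to conjugation there are finitely many choices for their images. Let $z$ generate the stabilizer of $a$. Any line crossing $a$ lies between $z^{-k}b$ and $z^kb$ for a computable $k$, and this leaves finitely many choices for its image. The union of the lines is connected, so by repeating this step we reach $ga$ and $gb$ for each generator $g$ of the group. Their images determine the image of $g$.
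\end{proof}

\section{Long Flat Knots}\label{S:Long}

A \emph{long diagram} is a diagram on an oriented interval. Long diagrams are multiplied by concatenation, and joining the ends gives the \emph{closure}. Let $\overline D$ be obtained from $D$ by reversing the interval and changing all signs. Silver and Williams~\cite{SW} showed that the product is not commutative up to equivalence. Chrisman~\cite{Chrisman} showed that the concordance group of long virtual knots, where crossings retain their over and under information, is not abelian. We determine the flat concordance group completely.

\subsection{Symmetric Cancellations Suffice}

Call a cancellation \emph{symmetric} if on each arc of $J$ the filaments join the first endpoint to the last, the second to the next to last, and so on. These are the surgeries of Turaev's cobordism of words~\cite{T2}. Let $\G$ be the set of long diagrams modulo Reidemeister moves and symmetric cancellations. It is a group, since $D\overline D$ cancels symmetrically.

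\begin{thm}\label{T:sym}
A long diagram is trivial in $\G$ if and only if its closure is slice.
\end{thm}

Consequently $D=D'$ in $\G$ exactly when $D\overline{D'}$ has slice closure. So the combinatorial group $\G$ of~\cite{T2} is the topological concordance group of long flat knots.

\begin{proof}
One direction is Lemma~\ref{L:cancel}. Suppose the closure is slice, with Carter system $(\Sigma,\gamma)$. By Theorem~\ref{T:rigid}, a reduced compression consists of spheres. So $\gamma$ is null-homotopic in a handlebody bounded by $\Sigma$. Write this handlebody as $E\times[-1,1]$. Then $\Sigma$ is the double of $E$, with a reflection $j$ and a folding map $\pi\colon\Sigma\to E$, and $\pi\gamma$ is null-homotopic.

By an isotopy, make $\gamma$ run along the mirror $\partial E$ near its base point. Remove a small $j$-invariant disk $B$ about that point. Now $\gamma$ is a path in $\Sigma\setminus B$ between the two fixed points $p,q$ on $\partial B$. Its image $\pi\gamma$ is homotopic in $\pi(\Sigma\setminus B)$ to the half-circle $\pi(\partial B)$. Homotopies in $\Sigma\setminus B$ change the long diagram only by Reidemeister moves.

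Write $\gamma=\alpha_1\cdots\alpha_k$, where the $\alpha_i$ lie alternately in the two halves of $\Sigma$. Let $\beta_i$ be the copy of $\pi(\alpha_1\cdots\alpha_i)$ in the half containing $\alpha_i$. Then $\alpha_{i+1}\simeq(j\beta_i)^{-1}\beta_{i+1}$, so
\[
\gamma\simeq\sigma_1\cdots\sigma_{k-1}\,\beta_k,\qquad\sigma_i=\beta_i\,(j\beta_i)^{-1}.
\]
The path $\beta_k$ can be homotoped into a $j$-invariant collar $V$ of $\partial B$.

Put the paths $\pi\beta_i$, $i<k$, in general position, so that each leaves $\pi V$ once, does not return, and meets the mirror outside $\pi V$ only at its far end. Sliding these ends along the mirror, we make them distinct. The parts of the $\sigma_i$ outside $V$ are then arcs reversed by $j$. Since $j$ reverses orientation, it pairs the crossings on these arcs in a symmetric clean filamentation.

Cancel these crossings. The ends of the arcs form nested pairs on the outer boundary of $V$, so they can be joined by disjoint arcs in a disk capping off that boundary. The remaining diagram is thus realized by a path in a disk with its ends on the boundary, and it is equivalent to the empty diagram.
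\end{proof}

\subsection{Prime Systems}

A \emph{long system} $U=(F,\gamma)$ is a compact connected oriented surface with two boundary circles $\partial_\pm F$, together with a path from $\partial_-F$ to $\partial_+F$. Isomorphism is defined as before, with the ends of the path allowed to slide along the boundary. Every long diagram comes from a long system, and every long system represents an element of $\G$.

Gluing defines a product of long systems. The genus is additive, and the annulus is the identity. Reversing the orientations of both $F$ and $\gamma$ gives $\overline U$, which represents the inverse of $U$.

\begin{defn}
A long system is \emph{least} if it has the least genus among those representing the same element of $\G$. It is \emph{prime} if it is least, has positive genus, and is not isomorphic to a product of two systems of positive genus.
\end{defn}

Factors of a least system are least, so every least system is a product of primes. A least system also fills, since surgery on an essential simple curve missing $\gamma$ would lower the genus.

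Let $(F,\gamma)$ be least, of positive genus. Give $F$ a hyperbolic metric with geodesic boundary, and take $\gamma$ to be the geodesic perpendicular to $\partial F$. Then $\gamma$ cuts $F$ into convex polygons. Choose a lift $\tilde\gamma$ to the universal cover, running between boundary lines $l_-$ and $l_+$. The translates of $l_-\cup\tilde\gamma\cup l_+$ have connected union, which gives the following.
\begin{quote}
$(*)$\quad The group $\pi_1F$ is generated by the stabilizers of $l_-$ and $l_+$ and the finitely many $g$ for which $g\tilde\gamma$ crosses $\tilde\gamma$.
\end{quote}

\begin{lemma}\label{L:last}
If $Ap$ and $A'p'$ are isomorphic least systems, with $p$ and $p'$ prime, then $p\cong p'$.
\end{lemma}

\begin{proof}
Call a simple closed geodesic in the interior of $F$ a \emph{cut} if it separates $\partial_-F$ from $\partial_+F$ and meets $\gamma$ exactly once. Geodesics minimize intersections, so the factorizations into two systems of positive genus correspond to the cuts.

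Away from $\gamma$, a cut is a single segment in one of the convex polygons. Two distinct cuts therefore meet at most once. Since they separate, they do not meet at all. So the cuts are linearly ordered from $\partial_-F$ to $\partial_+F$. A prime right-hand factor is the part beyond the last cut, or the whole system if there is no cut.
\end{proof}

\begin{lemma}\label{L:notsym}
No prime $p$ is isomorphic to $\overline p$.
\end{lemma}

\begin{proof}
Otherwise there is an orientation-reversing homeomorphism $h$ of $F$ that reverses $\gamma$ up to homotopy. It has a lift exchanging $l_-$ and $l_+$. Now $g\tilde\gamma$ crosses $\tilde\gamma$ exactly when the pair $gl_\pm$ is interleaved with the pair $l_\pm$. So the induced automorphism of $\pi_1F$ permutes a finite generating set given by $(*)$, and has finite order. The mapping class of $h$ therefore has finite order.

By Nielsen realization~\cite{Kerckhoff}, we may choose the hyperbolic metric so that $h$ is isotopic to an isometry, again called $h$. It reverses the geodesic $\gamma$. Then $h^2$ preserves orientation and fixes $\gamma$ pointwise, so $h^2$ is the identity.

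We finish as Turaev does for symmetric diagrams~\cite{T1}. Glue the two boundary circles by $h$. This gives a closed surface $\Sigma$ with an orientation-reversing involution $h$. The mapping cylinder of $\Sigma\to\Sigma/h$ is an orientable 3-manifold bounded by $\Sigma$. In it, the closure of $\gamma$ is homotopic to a path followed by its reverse. By Theorem~\ref{T:sym}, $p$ is trivial in $\G$. This is impossible for a least system of positive genus.
\end{proof}

\subsection{The Concordance Group Is Free}

The subsurfaces constructed in the next proof play the part of the characteristic submanifold of Jaco--Shalen and Johannson~\cite{JS,Joh}. We obtain them directly from Lemma~\ref{L:cross}.

\begin{lemma}\label{L:tripod}
If $U_1,U_2,U_3$ are least and $U_1U_2U_3=1$ in $\G$, then there are long systems $A,B,C$ with
\[
U_1\cong A\overline B,\qquad U_2\cong B\overline C,\qquad U_3\cong C\overline A.
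\]
\end{lemma}

\begin{proof}
Write $U_i=(F_i,\gamma_i)$, with $\gamma_i$ geodesic, and glue the $F_i$ cyclically. The closed curve $\gamma=\gamma_1\gamma_2\gamma_3$ is null-homotopic in a connected oriented 3-manifold $M$ bounded by $F_1\cup F_2\cup F_3$. We state Steps 1--4 for $F_1$; they apply equally to $F_2$ and $F_3$.

\emph{Step 1: $F_1$ is $\pi_1$-injective.} The path $\gamma_1$ is homotopic in $M$ to $(\gamma_2\gamma_3)^{-1}$. If $F_1$ were not $\pi_1$-injective, Lemma~\ref{L:inj} would give a path $\gamma_1'$ in $F_1$ that is homotopic to $\gamma_1$ in $M$ and misses an essential simple curve. By Theorem~\ref{T:sym}, $(F_1,\gamma_1')$ would represent the same element as $U_1$. It would be least without filling, which is impossible.

Choose a closed lift $\tilde\gamma=\tilde\gamma_1\tilde\gamma_2\tilde\gamma_3$ in $\widetilde M$. Let $P_i$ be the sheet containing $\tilde\gamma_i$, let $G_i\cong\pi_1F_i$ be its stabilizer, and put $G_{ij}=G_i\cap G_j$. In Steps 2--4 we assume that $F_1$ has positive genus.

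\emph{Step 2: $G_{13}$ and $G_{12}$ generate $G_1$.} They contain the stabilizers of the lines $l_-$ and $l_+$ at the ends of $\tilde\gamma_1$. Suppose $g\tilde\gamma_1$ crosses $\tilde\gamma_1$. It does so exactly once. Closed curves on the boundary of the simply connected manifold $\widetilde M$ have intersection number zero, so $g\tilde\gamma$ and $\tilde\gamma$ meet again. They must meet over $F_2$ or $F_3$, and then $g$ lies in $G_2$ or $G_3$. Now apply $(*)$.

\emph{Step 3: $G_{13}$ and $G_{12}$ are the groups of complementary subsurfaces.} For a sheet $Q\ne P_1$, let $H_Q$ be its stabilizer in $G_1$. Let $W_Q\subset P_1$ be the convex hull of the limit set of $H_Q$. If $Q\ne Q'$, no axis of $H_Q$ crosses an axis of $H_{Q'}$, by Lemma~\ref{L:cross}. The endpoint pairs of axes are dense among pairs of limit points, so $W_Q$ and $W_{Q'}$ have disjoint interiors. Also $gW_Q=W_{gQ}$ for $g\in G_1$.

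It follows that if $G_{1j}$ is not cyclic, then $(\operatorname{int}W_{P_j})/G_{1j}$ embeds in $F_1$. Having finite area, it is the interior of a compact surface with geodesic boundary. One of its boundary circles is $F_1\cap F_j$. Shrink it slightly at the other boundary circles, and call the result $S_{1j}$. If $G_{1j}$ is cyclic, let $S_{1j}$ be a thin collar of $F_1\cap F_j$. We obtain disjoint connected $\pi_1$-injective subsurfaces $S_{13}\supset\partial_-F_1$ and $S_{12}\supset\partial_+F_1$. Their lifts containing $l_-$ and $l_+$ have stabilizers $G_{13}$ and $G_{12}$.

Let $S=S_{13}\cup S_{12}$, and let $Z$ be the closure of its complement in $F_1$. By Step 2 the map $H_1(S)\to H_1(F_1)$ is onto. Hence
\[
H^1(Z)\cong H_1(Z,\partial Z)\cong H_1(F_1,S)\cong\widetilde H_0(S)\cong\Z .
\]
No component of $Z$ is a disk, so $Z$ is a single annulus joining $S_{13}$ to $S_{12}$. Absorbing it, we may assume that $F_1$ is the union of $S_{13}$ and $S_{12}$ along one curve $d_1$.

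\emph{Step 4: $\gamma_1$ can be made to cross $d_1$ once.} Consider the tree dual to the lifts of $d_1$ in $P_1$. Let $v$ and $w$ be the vertices containing $l_-$ and $l_+$. Their stabilizers are $G_{13}$ and $G_{12}$, and their distance is odd. Distinct lifts of $d_1$ have trivially intersecting stabilizers, so a nontrivial element fixes at most one edge.

Suppose $v$ and $w$ are not adjacent. Choose an edge $e$ between them that is incident to neither. A nontrivial element of $G_{13}$ fixes $v$ and hence moves $e$. It therefore carries $e$, together with the $w$-side of $e$, into the $v$-side. The same holds for $G_{12}$ with the sides exchanged. By ping-pong and Step 2, no nontrivial element of $G_1$ fixes $e$. But the stabilizer of $e$ is infinite cyclic.

So $v$ and $w$ are adjacent, and after a homotopy $\tilde\gamma_1$ crosses a single lift $\tilde d_1$, once. The stabilizer of $\tilde d_1$ is $G_{13}\cap G_{12}=G_1\cap G_2\cap G_3$. Cutting along $d_1$ gives $U_1\cong U_{13}U_{12}$, where $U_{1j}$ has surface $S_{1j}$ and group $G_{1j}$. If $F_1$ is an annulus, then $G_1=G_{12}=G_{13}$, and cutting along its middle circle gives the same conclusions. Likewise $U_2\cong U_{21}U_{23}$ and $U_3\cong U_{32}U_{31}$.

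\emph{Step 5: $U_{21}\cong\overline{U_{12}}$.} Both surfaces have group $G_{12}$. If it is cyclic, both are annuli. Otherwise, by Lemma~\ref{L:cross}, two elements of $G_{12}$ cross in $P_1$ if and only if they cross in $P_2$, and the signs are opposite. The peripheral elements of either surface are the nontrivial elements that cross no element of $G_{12}$. So the Dehn--Nielsen--Baer theorem gives a $G_{12}$-equivariant homeomorphism between the universal covers of $S_{12}$ and $S_{21}$, and it reverses orientation.

This homeomorphism matches boundary lines that have the same stabilizer. Thus it takes $l_+$ to $l_+$ and $\tilde d_1$ to $\tilde d_2$. The path of $U_{12}$ runs from $\tilde d_1$ to $l_+$, and that of $U_{21}$ runs from $l_+$ to $\tilde d_2$. This proves the claim, and the other two pairs are treated in the same way. Take $A=U_{13}$, $B=U_{21}$ and $C=U_{32}$.
\end{proof}

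\begin{thm}\label{T:free}
The concordance group $\G$ of long flat knots is a free group of countably infinite rank. A basis is obtained by choosing one member from each pair $\{p,\overline p\}$ of isomorphism classes of primes.
\end{thm}

\begin{proof}
The primes generate $\G$, and $p\not\cong\overline p$ by Lemma~\ref{L:notsym}. We show by induction on $k$ that a product of primes $p_1\cdots p_k$, with $p_i\not\cong\overline{p_{i+1}}$ for all $i$, is least. Such a product has positive genus, so it is then nontrivial in $\G$.

The case $k=1$ is the definition. Suppose $W=p_1\cdots p_{k-1}$ is least, and let $T$ be a least system representing $(Wp_k)^{-1}$. Lemma~\ref{L:tripod} gives
\[
W\cong A\overline B,\qquad p_k\cong B\overline C,\qquad T\cong C\overline A .
\]
If $B$ has positive genus, then $B\cong p_k$, because $p_k$ is prime. Lemma~\ref{L:last} then gives $p_{k-1}\cong\overline{p_k}$, contrary to assumption. So $B$ is an annulus. Hence $Wp_k$ has the same genus as $T$, and is least.

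The group is countable. The polynomial $u$ of the closure is additive~\cite{T1}, so it is a homomorphism $\G\to\Z[t]$. Its values $\pm(t^n-nt)$, $n\ge2$, on the diagrams $D_n$ are linearly independent. The rank is therefore infinite.
\end{proof}

\begin{cor}
The concordance group of long virtual knots retracts onto a free subgroup of infinite rank.
\end{cor}

\begin{proof}
A long virtual knot that is trivial in this group has slice closure~\cite{BN}. Projecting the slice disk from $M\times I$ to $M$ shows that the underlying flat knot is slice. So forgetting over and under information defines a homomorphism onto $\G$. It splits because $\G$ is free.
\end{proof}

\section{Open Problems}\label{S:Open}

Our methods apply to disks and annuli, and they do not compute Turaev's slice genus. When a curve bounds a singular surface of positive genus, the double arcs need not cut off disks, and Lemma~\ref{L:wave} fails. We do not know whether the slice genus of a flat knot is computable.

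Theorem~\ref{T:alg} places sliceness in NP, but we have neither a polynomial-time algorithm nor a proof of NP-hardness. We have not implemented the search. It would be worthwhile to apply it to the nine knots left undecided in~\cite{Chen}.

\end{document}
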